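# Successive extensions of principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a split reductive group over $\mathbb Q_p$. We determine the category of all successive extensions of unitary continuous principal series of $G$: it is equivalent to the category of nilpotent representations of an explicit quiver with relations. Nothing is assumed about the centre of $G$, the multiplicities, or the genericity and irreducibility of the principal series. The same description holds modulo $p$ when $p$ is odd. The main step, valid for every $p$, reduces the problem to Levi subgroups of type $A_1\times\dots\times A_1$. We deduce unconditional forms of Hauseux's theorems on chains of principal series and on the Breuil–Herzig construction.

## 1. Introduction

### Context

Let $G$ be a split connected reductive group over $\mathbb Q_p$. Breuil and Herzig [BH15] attach to a generic ordinary Galois representation a Banach representation of $G$ built from principal series. Hauseux [Hau19, Théorèmes 1.1 and 1.2] showed that certain uniserial representations made of three principal series do not exist. He deduced that each summand of the Breuil–Herzig representation is the largest representation with its socle whose other constituents are principal series outside a prescribed set. He assumes that $G$ has connected centre and simply connected derived group, and he imposes irreducibility and genericity conditions. His classification also requires the socle to occur only once.

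Extension groups between two induced representations are studied in [Hau16, Hau18, Hey24], and deformations of one induced representation in [HSS18]. For $\mathrm{GL}_2(\mathbb Q_p)$, entire blocks are described by Paškūnas [Pas13] and Paškūnas–Tung [PT21]. In higher rank, Zábrádi [Zab18] embeds the torsion successive extensions of irreducible principal series into a category of multivariable $(\varphi,\Gamma)$-modules. Jakovác and Zábrádi [JZ25] state a conjecture on the image of his functor.

Here we classify all successive extensions of principal series, reducible or not, for every split group.

### Main results

Let $E/\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $k$. Fix opposite Borel subgroups $B,B^-$ with split torus $T$, Weyl group $W$ and simple roots $\Delta$. Put $\varepsilon(a)=a|a|_p$.

Let $C=E$ or $k$. A *character* is a continuous homomorphism $\chi$ from $T$ to $\mathcal O^\times$ or $k^\times$ respectively. We write $\pi(\chi)=\operatorname{Ind}_{B^-}^G\chi$ for its continuous or smooth induction. The group $W$ acts on characters by
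$$s_\alpha\bullet\chi=s_\alpha(\chi)\cdot(\varepsilon^{-1}\circ\alpha).$$

Let $\mathcal F_C(G)$ be the category of admissible unitary Banach representations (if $C=E$), or smooth representations (if $C=k$), that have a finite filtration with quotients of the form $\pi(\chi)$. It is abelian, and its simple objects are the $\pi(\chi)$ (§2.1). Socles, constituents and subobjects are taken in this category. They have their usual meaning when the principal series involved are irreducible.

For $K\subset\Delta$, let $G_K$ be the standard Levi subgroup and $i_K=\operatorname{Ind}_{B^-G_K}^G$. The letters $I,I'$ always denote *orthogonal* subsets of $\Delta$, that is, sets of pairwise orthogonal roots.

**Theorem 1.1.** *Every object of $\mathcal F_C(G)$ is a subquotient of a representation $\bigoplus_I i_I(\sigma_I)$ with $\sigma_I\in\mathcal F_C(G_I)$.*

Theorem 2.1.1 is a more precise form of this statement. It leads to a complete description when $2\ne0$ in $C$. Let $S$ be the completion of the group algebra $C[X_*(T)]$ at its augmentation ideal, and let $\mathfrak m_S$ be its maximal ideal. Put
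$$y_\alpha=[\alpha^\vee]^{1/2}-[\alpha^\vee]^{-1/2},\qquad \partial_\alpha f=\frac{f-s_\alpha f}{2y_\alpha},\qquad \partial_I=\prod_{\alpha\in I}\partial_\alpha,$$
and $\Delta_\chi=\{\alpha\in\Delta:\chi\circ\alpha^\vee=\varepsilon^{-1}\}$.

**Theorem 1.2.** *Assume that $C=E$, or that $C=k$ and $p$ is odd. Then $\mathcal F_C(G)$ is equivalent to the category of finite-dimensional graded $C$-vector spaces $M=\bigoplus_\chi M_\chi$ equipped with*

- *two actions $f\mapsto f_1$ and $f\mapsto f_2$ of $S$ preserving the grading,*
- *operators $x_\alpha$ ($\alpha\in\Delta$) with $x_\alpha M_\chi\subset M_{s_\alpha\bullet\chi}$,*

*such that all sufficiently long products of operators $x_\alpha,f_1,f_2$ with $f\in\mathfrak m_S$ vanish, and the following relations hold.*

- **(R1)** *For $\alpha\neq\beta$: $x_\alpha x_\beta=x_\beta x_\alpha$ if $\alpha\perp\beta$, and $x_\alpha x_\beta=0$ otherwise.*
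- **(R2)** *$x_\alpha f_j=(s_\alpha f)_j\,x_\alpha$ for $f\in S$ and $j=1,2$.*
- **(R3)** *$g_2f_1=\sum_{I\subset\Delta_\chi}(\partial_If)_1(\partial_Ig)_2\,x_I$ on $M_\chi$ for $f,g\in S$, where $x_I=\prod_{\alpha\in I}x_\alpha$.*

*The object $\pi(\chi)$ corresponds to a line in degree $\chi$. An object is induced from $\mathcal F_C(G_K)$ if and only if $x_\alpha=0$ for all $\alpha\notin K$.*

On a $W$-orbit that is generic in the sense of [Hau19], all the sets $\Delta_\chi$ are empty, and (R3) says that the two actions commute.

The next two theorems hold for every $p$. They remove the hypotheses from the two theorems of Hauseux. Write $s_I=\prod_{\alpha\in I}s_\alpha$.

**Theorem 1.3.** *The socle and cosocle of a uniserial object of length three in $\mathcal F_C(G)$ are isomorphic.*

**Theorem 1.4.** *Let $X$ be any set of characters and let $\chi\in X$. Let $\mathcal I$ be the set of $I$ such that $s_{I'}\bullet\chi\notin X$ for all non-empty $I'\subset I$. Among the objects of $\mathcal F_C(G)$ with socle $\pi(\chi)$ whose other constituents $\pi(\chi')$ satisfy $\chi'\notin X$, there is one, $\Pi(\chi,X)$, into which all embed. Its constituents, counted with multiplicity, are the $\pi(s_I\bullet\chi)$ for $I\in\mathcal I$.*

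Two cases are not covered. For $C=k$ and $p=2$, we obtain Theorem 2.1.1 but not the presentation of Theorem 1.2. We also do not classify representations whose constituents are subquotients of principal series but which have no filtration by entire principal series.

### Methods

As Paškūnas does for $\mathrm{GL}_2$ in [Pas13], we work with projective covers, that is, with a pseudocompact algebra $A$. Allowing reducible principal series as simple objects is an instance of Ringel's simplification [Rin76]. It makes the category stable under reduction modulo $p$.

Each simple root $\alpha$ defines an ideal $\mathfrak b_\alpha$ of $A$. Heyer's geometrical lemma bounds $\mathfrak b_\alpha/\mathfrak b_\alpha^2$ from above, and the groups $G_I$ provide a matching lower bound. This gives a normal form for the elements of $A$ modulo $p$, which we lift to $\mathcal O$ and then to $E$. Galois representations enter only in §3.1, through known results on $\mathrm{GL}_2(\mathbb Q_p)$.

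### Notation and conventions

Algebraic groups are identified with their $\mathbb Q_p$-points. The unipotent radical of $B^-G_K$ is $N_K^-$, and $\alpha^\perp$ is the set of simple roots orthogonal to $\alpha$. For a representation $\sigma$ of $G_{\alpha^\perp}$ or of $T$, put $s_\alpha\bullet\sigma=\sigma^{s_\alpha}\otimes(\varepsilon^{-1}\circ\alpha)$.

Let $\mathcal N_K$ be the set of $\mathbf n\in\mathbb N^K$ with orthogonal support, and put $|\mathbf n|=\sum n_\alpha$. Ideals and submodules of pseudocompact objects, including products such as $\mathfrak aM$, are understood to be closed.

## 2. Computation of projective covers

### 2.1. Categories and ideals

We also allow $C=\mathcal O$. The category $\mathcal F_{\mathcal O}(G)$ consists of the smooth $\mathcal O$-torsion representations that are successive extensions of principal series over $k$.

If $C=k$ or $\mathcal O$, let $\Omega$ be the finite set of all characters $T\to k^\times$. If $C=E$, fix a finite $W$-stable set $\Omega$ of characters and consider only the objects built from $\Omega$. Every object is of this kind for some $\Omega$. We drop $C$ from the notation.

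Parabolic induction is exact and fully faithful [Em10a, §4]. Hence every non-zero morphism between two principal series is an isomorphism. By [Rin76, 1.2], $\mathcal F(G)$ is then stable under kernels, cokernels and extensions, and it is a length category with simple objects $\pi(\chi)$.

By [Gab62, Ch. IV], we may identify $\mathcal F(G)$ with the discrete left modules of finite length over a basic pseudocompact $C$-algebra $A$. Its pro-objects are the pseudocompact $A$-modules. Let $\mathfrak r$ be the radical of $A$. Write $1=\sum_{\chi\in\Omega}e_\chi$ with orthogonal idempotents $e_\chi$, so that $Ae_\chi$ is the projective cover of $\pi(\chi)$.

The image of $i_K$ contains every simple object. By full faithfulness and induction on the length, it is stable under subobjects and quotients. So the algebra of $\mathcal F(G_K)$ is a quotient $A_K=A/\mathfrak a_K$, and $i_K$ is restriction of scalars. Put
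$$\mathfrak b_\alpha=\mathfrak a_{\Delta-\alpha},\qquad \mathfrak a=\mathfrak a_\emptyset\subset\mathfrak r,\qquad R=A/\mathfrak a=\prod_{\chi\in\Omega}R_\chi .$$
Here $R_\chi$ is the commutative noetherian deformation ring of $\chi$. The group $W$ acts on $R$ by the rule that $r$ acts on $s_\alpha\bullet U$ as $s_\alpha(r)$ acts on $U$.

For $M\in\mathcal F(G)$, the Hausdorff $N_\emptyset^-$-coinvariants of $M$ lie in $\mathcal F(T)$ by right exactness. By Frobenius reciprocity, they are the $T$-representation $M/\mathfrak aM$.

A *section* is a continuous $C$-linear section $r\mapsto\tilde r$ of $A\to R$ with $\tilde R_\chi\subset e_\chi Ae_\chi$. Given a total order on $\Delta$ and elements $x_\alpha\in A$, let $x^{\mathbf n}$ be the ordered product of the $x_\alpha^{n_\alpha}$.

**Theorem 2.1.1.** *Let $C=k,\mathcal O$ or $E$. There are elements $x_\alpha\in\mathfrak b_\alpha$, with $x_\alpha e_\chi=e_{s_\alpha\bullet\chi}x_\alpha$, that have the following properties.*

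*(i) For every $K$, every total order and every section, the map*
$$\prod_{\mathbf n\in\mathcal N_K}R\longrightarrow A_K,\qquad (r_{\mathbf n})\longmapsto\sum\tilde r_{\mathbf n}x^{\mathbf n}$$
*is bijective.*

*(ii) We have $x_\alpha r=s_\alpha(r)x_\alpha$ in $\mathfrak a/\mathfrak a^2$ for all $r\in R$.*

The proof occupies §§2.2–2.4. We first record its formal consequences. Put $\mathfrak b^{\mathbf n}=\prod\mathfrak b_\alpha^{n_\alpha}$ and $\operatorname{gr}^dA=\mathfrak a^d/\mathfrak a^{d+1}$.

**Lemma 2.1.2.** *Assume (i).*

*(a) We have $A_K=\varprojlim_{I\subset K}A_I$, and $A_I\to\varprojlim_{I'\subsetneq I}A_{I'}$ is surjective.*

*(b) We have $\mathfrak b_\alpha=Ax_\alpha$ and $\mathfrak a_K=\sum_{\alpha\notin K}\mathfrak b_\alpha$. For $\alpha\ne\beta$ we have $\mathfrak b_\alpha\mathfrak b_\beta=\mathfrak b_\alpha\cap\mathfrak b_\beta$, and this is zero unless $\alpha\perp\beta$.*

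*(c) The ideal $\mathfrak b^{\mathbf n}=Ax^{\mathbf n}$ consists of the series involving only monomials $x^{\mathbf m}$ with $\mathbf m\ge\mathbf n$. The left $R$-module $\operatorname{gr}^dA$ is free on the $x^{\mathbf n}$ with $\mathbf n\in\mathcal N_\Delta$ and $|\mathbf n|=d$.*

*(d) If (ii) also holds, then $\mathfrak b^{\mathbf n}=x^{\mathbf n}A$.*

*Proof.* The map $A\to A_K$ deletes the monomials whose support is not contained in $K$. This gives (a), the formula for $\mathfrak a_K$, and the vanishing in (b). Ordering $\Delta$ with $\alpha$ last gives $\mathfrak b_\alpha=Ax_\alpha$. Ordering it with $\alpha,\beta$ last gives $\mathfrak b_\alpha\cap\mathfrak b_\beta\subset Ax_\alpha x_\beta$. This proves (b). In particular, the ideals $\mathfrak b_\alpha$ commute.

It follows that $\mathfrak b^{\mathbf n}=Ax^{\mathbf n}=\tilde Rx^{\mathbf n}+\sum_\alpha\mathfrak b_\alpha\mathfrak b^{\mathbf n}$ and $\mathfrak a^d=\sum_{|\mathbf n|=d}\mathfrak b^{\mathbf n}$. Iterating the first formula gives (c).

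Under (ii), the $x^{\mathbf n}$ are also a basis of each $\operatorname{gr}A_K$ as a right $R$-module. Every element therefore has a unique expansion $\sum x^{\mathbf n}\tilde r_{\mathbf n}$, and the symmetric argument gives (d). ∎

*Proof of Theorem 1.1.* Write the given object as $A^m/L$ with $L$ open. By (a), $A\to\prod_IA_I$ is a closed embedding. Hence $L\supset A^m\cap\prod_IL_I$ for some open submodules $L_I\subset A_I^m$. So $A^m/L$ is a subquotient of $\bigoplus_IA_I^m/L_I$. ∎

Theorem 2.1.1 also shows that the sum of the $e_\chi$ over a $W$-orbit is central. Thus $\mathcal F(G)$ is a direct sum of subcategories indexed by the orbits.

### 2.2. Computations modulo $p$

Let $C=k$. Extension groups are taken among all smooth representations. We use two theorems of Heyer.

First, $i_K$ has a left adjoint $L_K$ on derived categories. Put $H_n^K=H^{-n}L_K$. Then $H_0^K$ is the functor of $N_K^-$-coinvariants, and $H_n^K=0$ unless $0\le n\le\dim N_K^-$ [Hey23, Theorems A and B]. The adjunction gives a spectral sequence
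$$\operatorname{Ext}^a_{G_K}(H_b^KM,\sigma)\Longrightarrow\operatorname{Ext}_G^{a+b}(M,i_K\sigma).\tag{1}$$

Second, the Bruhat filtration induces a filtration of $L_K\circ i_{K'}$, indexed by the minimal representatives $w$ of $W_{K'}\backslash W/W_K$ [Hey24, Theorem A]. The piece indexed by $w$ is the composite of:

- the derived Jacquet functor from $G_{K'}$ to $G_{K'\cap wK}$;
- conjugation by $w$, a twist by a character, and a homological shift by $\ell(w)$;
- parabolic induction from $G_{K\cap w^{-1}K'}$ to $G_K$.

The character is trivial for $w=1$ and equals $\varepsilon^{-1}\circ\alpha$ for $w=s_\alpha$.

Taking $K'=\emptyset$ and using long exact sequences, we see that $H_n^K$ maps $\mathcal F(G)$ to $\mathcal F(G_K)$. By adjunction, $H_0^KM=M/\mathfrak a_KM$. In degree zero only $w=1$ contributes, so
$$\mathfrak a_K+\mathfrak a_{K'}=\mathfrak a_{K\cap K'}.\tag{2}$$

We extend $H_n^K$ to pseudocompact modules by inverse limits, and $\operatorname{Ext}^n_G(-,\pi)$ by direct limits. The long exact sequences and (1) persist. Since $\mathcal F(G)$ is stable under extensions, a pseudocompact module $M$ is projective if and only if $\operatorname{Ext}^1_G(M,\pi(\chi))=0$ for all $\chi$.

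For $K=K'=\Delta-\alpha$, only $w=s_\alpha$ contributes in degree one, and $K\cap s_\alpha K=\alpha^\perp$. The autoequivalence $s_\alpha\bullet(-)$ of $\mathcal F(G_{\alpha^\perp})$ permutes projective covers. Therefore
$$H_1^{\Delta-\alpha}(A_{\Delta-\alpha}e_\chi)\cong A_{\alpha^\perp}e_{s_\alpha\bullet\chi}.\tag{3}$$

**Lemma 2.2.1.** *There is $x_\alpha\in A$ with $x_\alpha e_\chi=e_{s_\alpha\bullet\chi}x_\alpha$ and $\mathfrak b_\alpha=Ax_\alpha$. It satisfies $\mathfrak a_{\alpha^\perp}x_\alpha\subset Ax_\alpha^2$.*

*Proof.* Apply $H_\bullet^{\Delta-\alpha}$ to
$$0\to\mathfrak b_\alpha e_\chi\to Ae_\chi\to A_{\Delta-\alpha}e_\chi\to0.\tag{4}$$
By (3), we get a surjection $A_{\alpha^\perp}e_{s_\alpha\bullet\chi}\to\mathfrak b_\alpha e_\chi/\mathfrak b_\alpha^2e_\chi$. By Nakayama's lemma, $\mathfrak b_\alpha e_\chi$ is generated by one element of $e_{s_\alpha\bullet\chi}Ae_\chi$. Let $x_\alpha$ be the sum of these elements over $\chi$. The last assertion holds because $\mathfrak a_{\alpha^\perp}$ kills $\mathfrak b_\alpha/\mathfrak b_\alpha^2$. ∎

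By (2), if $\alpha\in K$, then the image of $x_\alpha$ in $A_K$ has the same properties for $G_K$.

**Lemma 2.2.2.** *Suppose that $\Delta$ is orthogonal. Then $\operatorname{Ext}^n_G(A,\pi)=0$ for all $n\ge1$ and $\pi\in\mathcal F(G)$. Moreover, right multiplication by each $x_\alpha$ is injective on $A$.*

*Proof.* We use induction on $|\Delta|$. If $G=T$, then $\operatorname{Ext}^n_T(R,\chi)=H^n(T,R^\vee\otimes\chi)$, where $R^\vee$ is the continuous dual of $R$. The group $T$ is the product of a lattice and a profinite group, so we may replace it by its profinite completion $\widehat T$. The cohomology then vanishes, because $R^\vee$ is a direct summand of $C^\infty(\widehat T,k)$.

Now let $\alpha\in\Delta$ and $K=\Delta-\alpha=\alpha^\perp$. Here $H_n^K=0$ for $n\ge2$. For $\sigma\in\mathcal F(G_K)$, (1) gives an exact sequence
$$\operatorname{Ext}^1_G(A,i_K\sigma)\to\operatorname{Hom}(H_1^KA,\sigma)\to\operatorname{Ext}^2_{G_K}(A_K,\sigma).$$
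The first term vanishes by projectivity, and the last by induction. So $H_1^KA=0$, and (1) gives $\operatorname{Ext}^n_G(A,i_K\sigma)=\operatorname{Ext}^n_{G_K}(A_K,\sigma)=0$. This covers all simple objects and proves the first assertion.

By (3) and (4), we now have $H_1^K(\mathfrak b_\alpha e_\chi)=0$ and $H_0^K(\mathfrak b_\alpha e_\chi)\cong A_Ke_{s_\alpha\bullet\chi}$. By (1), $\mathfrak b_\alpha e_\chi$ is a non-zero projective module. Right multiplication by $x_\alpha$ maps the indecomposable module $Ae_{s_\alpha\bullet\chi}$ onto it, and is therefore bijective. ∎

*Proof of Theorem 2.1.1(i) for $C=k$.* We first show, by induction on $|\Delta|$, that
$$\bigcap_I\mathfrak a_I=0.\tag{5}$$
This is clear if $\Delta=\emptyset$. Otherwise fix $\alpha\in\Delta$, and let $c$ lie in the intersection. The induction hypothesis for $G_{\Delta-\alpha}$ gives $c\in Ax_\alpha$.

Suppose that $c=ax_\alpha^n$ with $n\ge1$. For every $I\subset\alpha^\perp$, the element $c$ vanishes in $A_{I\cup\{\alpha\}}$. By Lemma 2.2.2 so does $a$, and in particular $a\in\mathfrak a_I$. The induction hypothesis for $G_{\alpha^\perp}$ gives $a\in\mathfrak a_{\alpha^\perp}$. Hence $c\in Ax_\alpha^{n+1}$ by Lemma 2.2.1. It follows that $c\in\bigcap_n\mathfrak r^n=0$, which proves (5).

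Let $\alpha$ be the last element of $K$. Since $A_K/A_Kx_\alpha=A_{K-\alpha}$, induction on $|K|$ and successive approximation express each element of $A_K$ as $\sum_{\mathbf n\in\mathbb N^K}\tilde r_{\mathbf n}x^{\mathbf n}$. A monomial with non-orthogonal support vanishes in every $A_I$, so it is zero by (5). This proves surjectivity.

Injectivity can be checked in each $A_I$. Given a non-trivial relation there, let $\alpha$ be the last element of $I$. Cancel the lowest power of $x_\alpha$ that occurs, using Lemma 2.2.2, and project to $A_{I-\alpha}$. This gives a non-trivial relation in $A_{I-\alpha}$, which is impossible by induction on $|I|$. ∎

### 2.3. Lifting to $\mathcal O$

Let $C=\mathcal O$. The algebra of $\mathcal F_k(G_K)$ is $A_K/\varpi$.

**Lemma 2.3.1.** *Each $A_I$ is $\varpi$-torsion-free.*

*Proof.* For $M\in\mathcal F_{\mathcal O}(G_I)$ and a smooth representation $V$ over $k$, there is a change-of-rings exact sequence
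$$\operatorname{Ext}^1_{\mathcal O[G_I]}(M,V)\to\operatorname{Hom}(M[\varpi],V)\to\operatorname{Ext}^2_{k[G_I]}(M/\varpi,V).$$
Indeed, the first arrow is given by the snake lemma, and its kernel is $\operatorname{Ext}^1_{k[G_I]}(M/\varpi,V)$. It is bijective when $V$ is smoothly induced from the trivial group. The general case follows by embedding $V$ into such a representation and shifting dimension.

Take $V$ to be a principal series, and pass to the limit over the finite quotients $M$ of $A_I$. The first term vanishes by projectivity, and the last by Lemma 2.2.2. So $A_I[\varpi]$ has no simple quotient, and is zero. ∎

*Proof of Theorem 2.1.1 for $C=\mathcal O$.* Lift the elements of §2.2 to $x_\alpha\in\sum_\chi e_{s_\alpha\bullet\chi}\mathfrak b_\alpha e_\chi$. The map in (i) is bijective modulo $\varpi$, so it is surjective by Nakayama's lemma. For $K=I$ it is injective by Lemma 2.3.1. Injectivity for general $K$ follows by projecting to the $A_I$.

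We turn to (ii). By Lemma 2.1.2, $x_\alpha r=\phi(r)x_\alpha$ in $\operatorname{gr}^1A$ for a unique $\phi(r)\in R$. It can be computed in $A_{\{\alpha\}}$, so assume that $\Delta=\{\alpha\}$.

Let $M$ be the quotient of $A/\mathfrak a^2$ by an open two-sided ideal. It is an extension of $i_\emptyset U'$ by $i_\emptyset U$, where $U'=M/\mathfrak aM$ and $U=\mathfrak aM$. Emerton's derived ordinary parts satisfy, naturally in $U$,
$$\operatorname{Ord}_Bi_\emptyset U=U,\qquad H^1\!\operatorname{Ord}_Bi_\emptyset U=s_\alpha\bullet U$$
by [Em10a, Proposition 4.3.4] and [Hau16, Corollaire 4.2.4]. In semisimple rank one, $H^1\!\operatorname{Ord}_B$ is a twist of the Jacquet functor [Em10b, Proposition 3.6.2]. The map $M\to i_\emptyset U'$ is an isomorphism on Jacquet modules, so the connecting map $\delta:U'\to s_\alpha\bullet U$ is surjective.

Right multiplication by $\tilde r$ is an endomorphism of $M$. It induces $r$ on $U'$ and $\phi(r)$ on $U$. Naturality of $\delta$ gives $\delta(rv)=\phi(r)\delta(v)$, while $T$-equivariance gives $\delta(rv)=s_\alpha(r)\delta(v)$. Thus $\phi(r)-s_\alpha(r)$ kills $U$. Varying $M$, it kills $\operatorname{gr}^1A\cong R$, and so it is zero. ∎

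Reduction modulo $\varpi$ gives (ii) for $C=k$.

### 2.4. Banach representations

Let $C=E$, and write $A^\circ,R^\circ,\mathfrak a_K^\circ$ for the objects over $\mathcal O$.

Let $M^0$ be a continuous $A^\circ$-module that is finite free over $\mathcal O$. The representations corresponding to the $M^0/\varpi^n$ form an inverse system. Its limit is the unit ball of an admissible unitary Banach representation. Morphisms on both sides are computed by passing to the limit and inverting $p$. We thus get an exact fully faithful functor on the modules $M^0[1/p]$, compatible with parabolic induction.

Every object of $\mathcal F_E(G)$ has an invariant lattice whose graded pieces are multiples of the standard lattices of principal series. To see this, consider $0\to\Pi_1\to\Pi\to\Pi_2\to0$ with invariant lattices $\Pi_j^0\subset\Pi_j$. Choose an invariant lattice of $\Pi$ whose image contains $\Pi_2^0$, intersect it with the preimage of $\Pi_2^0$, and add $\varpi^{-m}\Pi_1^0$ for large $m$. The result has graded pieces $\varpi^{-m}\Pi_1^0$ and $\Pi_2^0$.

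Consequently $\mathcal F_E(G)$ is the category of modules $M^0[1/p]$ whose constituents are the points $\chi\in\Omega$ of $R^\circ[1/p]$. The algebra $A$ is the completion of $A^\circ[1/p]$ along the annihilators of these modules, and $\mathfrak a_K$ is the closure of the image of $\mathfrak a_K^\circ[1/p]$. The ring $R$ is the completion of $R^\circ[1/p]$ at the ideal $\mathfrak m$ of $\Omega$.

*Proof of Theorem 2.1.1 for $C=E$.* We claim that the natural map
$$\operatorname{gr}^dA^\circ\otimes_{R^\circ}R\longrightarrow\operatorname{gr}^dA\tag{6}$$
is bijective. It has dense image, so it is surjective.

Fix $h>d$, and put $\Lambda=(A^\circ/(\mathfrak a^\circ)^h)[1/p]$. The dual $J=\operatorname{Hom}_E(\Lambda,E)$ of the right regular module is a left $\Lambda$-module. Filter it by the annihilators of the powers of $\mathfrak a^\circ$. Its graded pieces are $\operatorname{gr}_nJ=\operatorname{Hom}_E(\operatorname{gr}^n\Lambda,E)$. They are injective over $R^\circ[1/p]$, because $\operatorname{gr}^n\Lambda$ is free on the right.

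Choose $W$-invariant elements $z_1,\dots,z_m$ that generate an ideal with radical $\mathfrak m$. For instance, take the non-leading coefficients of $\prod_w(Y-wf)$, where $f$ runs through generators of $\mathfrak m$. By (ii) over $\mathcal O$, they are central in $\operatorname{gr}\Lambda$. Any lift $z\in\Lambda$ of one of them is therefore ad-nilpotent. It follows that $V[z^\infty]$ is a submodule of every $\Lambda$-module $V$.

If $V$ is an injective module over a commutative noetherian ring, then $V\to V[1/z]$ is surjective and its kernel $V[z^\infty]$ is injective [Har77, III.3.2 and III.3.3]. By the snake lemma for $E[z]$-modules, taking $z$-power torsion therefore commutes with the graded pieces of $J$, and these remain injective. Doing this for $z_1,\dots,z_m$ in turn gives a submodule $J'\subset J$ with
$$\operatorname{gr}_nJ'=\varinjlim_j\operatorname{Hom}_E(\operatorname{gr}^n\Lambda/\mathfrak m^j,E).$$

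The profinite ring $A^\circ/(\mathfrak a^\circ)^h$ is left noetherian by Lemma 2.1.2(c). Hence for $f\in J'$, the module $A^\circ f$ is continuous and its graded pieces are finitely generated over $R^\circ$. They are killed by a power of $\mathfrak m\cap R^\circ$, so they are finite over $\mathcal O$. Thus $J'$ is a union of objects of $\mathcal F_E(G)$, and $A$ acts on it.

The pairing $(a,f)\mapsto(af)(1)$ now maps $\operatorname{gr}^dA$ to the dual of $\operatorname{gr}_dJ'$. Its composite with (6) is an isomorphism, by the displayed formula. This proves the claim.

The same argument applies to each $G_K$. Property (ii) extends by continuity to the images of the $x_\alpha$, and each $\operatorname{gr}A_K$ is free on the required monomials. Replacing $x_\alpha$ by $\sum_\chi e_{s_\alpha\bullet\chi}x_\alpha e_\chi$ does not change its class in $\operatorname{gr}^1A$. Property (i) follows by completeness. ∎

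## 3. Application to extensions

From now on $C=E$ or $k$. In §§3.1 and 3.2 we assume that $2\ne0$ in $C$, and we write morphisms of pro-objects on the right. Put $a_1=p$ and $a_2=1+2p$. These two elements topologically generate $\mathbb Q_p^\times$ modulo torsion.

### 3.1. The group $\mathrm{GL}_2(\mathbb Q_p)$

Let $G=\mathrm{GL}_2$, with simple root $\alpha$ and reflection $s$. Put $R'=C[[y_1,y_2]]$. Let $t:\mathbb Q_p^\times\to1+\mathfrak m_{R'}$ be the character, trivial on torsion, such that $t(a_j)-t(a_j)^{-1}=y_j$. The universal deformation of a character $\psi$ of $T$ with fixed central character is $\psi\cdot(t\circ\alpha)$.

**Proposition 3.1.1.** *One can attach to each $\psi$ a pro-object $P(\psi)$ of $\mathcal F(G)$, with the same central character as $\pi(\psi)$, two endomorphisms $u_1,u_2$ of $P(\psi)$, and an exact sequence*
$$0\to P(s\bullet\psi)\xrightarrow{\ x\ }P(\psi)\xrightarrow{\ q\ }\operatorname{Ind}_{B^-}^G\bigl(\psi\cdot(t\circ\alpha)\bigr)\to0,$$
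*with the following properties.*

*(a) The kernel of $q$ is $\mathfrak aP(\psi)$, and $u_j$ induces $y_j$ on the quotient.*

*(b) We have $xu_j=-u_jx$. The commutator $u_2u_1-u_1u_2$ equals $x$ if $s\bullet\psi=\psi$, and $0$ otherwise.*

*(c) These data are compatible with twisting by characters of the determinant.*

Compare [Pas13, §§8–9] for the case of irreducible principal series. The proof uses Colmez's exact functor $\mathbf V$ to representations of $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. It is extended to Banach representations by passing to the limit on a lattice. On representations with a fixed central character $\zeta$, it has the following properties.

- **(V1)** Naturally in $U$, we have $\mathbf V(\operatorname{Ind}_{B^-}^GU)\cong U$. An element of $\Gamma$ corresponding to $a\in\mathbb Q_p^\times$ acts by $\varepsilon(a)\operatorname{diag}(a,1)$ ([Col10]; see also [Zab18, Theorem B]).
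- **(V2)** For $g\in\Gamma$, the operator $g+\zeta\varepsilon(g)g^{-1}$ is induced by a natural endomorphism of the identity functor on representations of $G$ [PT21, Theorem 1.2].
- **(V3)** $\mathbf V$ is fully faithful on the quotient category by the finite-dimensional representations ([CD14, §III], [PT21, §1.1]).

*Proof.* Let $\zeta$ be the central character of $\pi(\psi)$. Put
$$\mu_1(a)=\varepsilon(a)\psi(\operatorname{diag}(a,1)),\qquad\mu_2(a)=\psi(\operatorname{diag}(1,a)).$$
Then $s\bullet\psi=\psi$ if and only if $\mu_1=\mu_2$.

Let $D$ be the algebra of the objects with central character $\zeta$ and constituents $\pi(\psi),\pi(s\bullet\psi)$. Put $P(\psi)=De_\psi$. We have $R_\psi=R_\zeta\widehat\otimes R'$, and the deformation ring $R_\zeta$ of $\zeta$ acts centrally. Apply Theorem 2.1.1 with an $R_\zeta$-linear section. We find that every element of $D$ is a unique series $\sum_n\tilde r_nx_\alpha^n$, with $r_n$ in $D/\mathfrak a$, which is $R'$ or $R'\times R'$. This gives the exact sequence, with $x=x_\alpha$.

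The functor $\mathbf V$ is exact and sends simple objects to lines. It is therefore represented by a free $D$-module of rank one, and so it is isomorphic to the forgetful functor. We obtain a homomorphism $\Gamma\to D^\times$. By (V2), $g+\zeta\varepsilon(g)g^{-1}$ is central in $D$. By (V1), if $g$ corresponds to $a$, the two terms have images $\mu_1(a)t(a)$ and $\mu_2(a)t(a)^{-1}$ in the factor $R'$ indexed by $\psi$.

*First case: $\mu_1=\mu_2$.* Choose $g_j\in\Gamma$ corresponding to $a_j$, and put
$$u_j=\mu_1(a_j)^{-1}\bigl(g_j-\zeta\varepsilon(g_j)g_j^{-1}\bigr).$$
Then $u_j$ lifts $y_j$, and $u_j^2$ is central. Hence $x=u_2u_1-u_1u_2$ anticommutes with $u_1$ and $u_2$. Write $x=cx_\alpha$. It remains to show that $c$ is a unit.

Here $\pi(\psi)$ is irreducible and infinite-dimensional. By (V3), its self-extensions with central character $\zeta$ inject into $H^1(\Gamma,C)$, which has dimension two. So $u_1,u_2$ topologically generate $D$. If $c$ were not a unit, $D/\mathfrak r\mathfrak a$ would be commutative, and hence a quotient of $C[[u_1,u_2]]$. It would also map onto $R'$ with non-zero kernel, which is impossible.

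*Second case: $\mu_1\ne\mu_2$.* The linear term of $\mu_1(a)t(a)+\mu_2(a)t(a)^{-1}$ is $(\mu_1(a)-\mu_2(a))(t(a)-1)$. The elements $a$ with $\mu_1(a)\ne\mu_2(a)$ generate $\mathbb Q_p^\times$. So these linear terms span $\mathfrak m_{R'}/\mathfrak m_{R'}^2$, and the centre of $D$ maps onto the factor $R'$ indexed by $\psi$.

Choose central lifts $z_j$ of $y_j$. They commute with $x_\alpha$, so by Theorem 2.1.1(ii) their images in the other factor are $-y_j$. Then $u_j=z_j(e_\psi-e_{s\bullet\psi})$ satisfies (a) and (b).

*Twisting.* Make the construction for one pair $\{\psi,s\bullet\psi\}$ in each twisting orbit, and transport it to the other pairs. A pair has non-trivial stabiliser only when $\mu=\mu_1/\mu_2$ has order two. The stabiliser is then generated by $\mu\circ\det$, which exchanges $\psi$ and $s\bullet\psi$.

In that case take $P(s\bullet\psi)=P(\psi)\otimes(\mu\circ\det)$, and obtain its exact sequence by twisting that of $P(\psi)$. Twisting induces an involution of the centre of $D$, which changes the sign of the image of $z_j$ in $R'\times R'$. Replacing $z_j$ by its anti-invariant part gives (c). ∎

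### 3.2. Generators and relations

*Proof of Theorem 1.2.* Both categories are direct sums over $W$-orbits, so we may fix $\Omega$. Let $\mathcal H$ be the pseudocompact algebra defined by the generators and relations of the theorem, with idempotents indexed by $\Omega$. We construct an isomorphism $\mathcal H\cong A$.

*Step 1: pro-objects for the groups $G_I$.* Identify $R_\chi$ with $S\widehat\otimes S$, on which $T$ acts by $\chi\eta$. Here $\eta$ is trivial on torsion and sends $\lambda(a_j)$ to $[\lambda]$ in the $j$-th factor.

Let $S_I\subset S$ be the closed subalgebra generated by the cocharacters killed by $I$. Since $2$ is invertible,
$$S=S_I[[y_\alpha:\alpha\in I]],\qquad\eta=\eta_I\prod_{\alpha\in I}t_\alpha\circ\alpha,\qquad t_\alpha=(\eta\circ\alpha^\vee)^{1/2}.$$
The character $\eta_I$ takes values in $R_I=S_I\widehat\otimes S_I$ and is trivial on the coroots of $I$.

For $\alpha\in I$, choose $\psi_\alpha$ with $\psi_\alpha(\operatorname{diag}(a,a^{-1}))=\chi(\alpha^\vee(a))$. Put
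$$P_I(\chi)=R_I\,\widehat\otimes\,\widehat{\bigotimes}_{\alpha\in I}P(\psi_\alpha),$$
where tensor products of pro-objects are taken termwise. Let $\mathrm{SL}_2^I$ act on the factors $P(\psi_\alpha)$, and let $\tau\in T$ act by
$$\chi\eta_I(\tau)\otimes\bigotimes_{\alpha\in I}\psi_\alpha(d_\alpha)^{-1}d_\alpha,\qquad d_\alpha=\operatorname{diag}(\alpha(\tau),1).$$
This is an action of $\mathrm{SL}_2^I\rtimes T$ in which $\alpha^\vee(a)$ acts as $\operatorname{diag}(a,a^{-1})$ in the factor $\alpha$. It therefore descends to $G_I$. By Proposition 3.1.1(c), it does not depend on the choice of the $\psi_\alpha$.

Completed tensor products are exact and take principal series to principal series. So $\mathbb P_I=\bigoplus_{\chi\in\Omega}P_I(\chi)$ is a pseudocompact $A_I$-module. We have $\mathbb P_\emptyset=R$.

For $I'\subset I$, apply $q$ and evaluate at $1$ in the factors indexed by $I-I'$. Then multiply the resulting coefficients into $R_{I'}$, sending $t$ to $t_\alpha$. By Frobenius reciprocity, this defines a transitive system of surjections $\mathbb P_I\to\mathbb P_{I'}$.

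*Step 2: the operators.* We let the generators of $\mathcal H$ act on the right of $\mathbb P_I$. The idempotents act by the projections. The $j$-th copy of $S_I$ acts through $R_I$. For $\alpha\in I$, the elements $(y_\alpha)_j$ and $x_\alpha$ act by $u_j$ and $x$ in the factor $\alpha$. For $\alpha\notin I$, the element $x_\alpha$ acts by zero.

The map $x_\alpha$ is $T$-equivariant because
$$\frac{(s_\alpha\bullet\chi)(\tau)}{\chi(\tau)}=\frac{(s\bullet\psi_\alpha)(d_\alpha)}{\psi_\alpha(d_\alpha)}.$$
All these operators commute with the transition maps, and (R1) and (R2) are clear.

For (R3), note that $u_1^2$ and $u_2^2$ commute with $u_1$ and $u_2$, by Proposition 3.1.1(b). Splitting $f,g\in C[[y_\alpha]]$ into even and odd parts gives
$$g(u_2)f(u_1)=f(u_1)g(u_2)+(\partial_\alpha f)(u_1)\,(\partial_\alpha g)(u_2)\,(u_2u_1-u_1u_2).$$
The commutator is $x$ if $\alpha\in\Delta_\chi$, and $0$ otherwise. Multiplying these identities over $\alpha\in I$ proves (R3) for decomposable $f$ and $g$. The general case follows by linearity and continuity.

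*Step 3: $\mathbb P_I$ is free of rank one over $A_I$.* We claim that $\mathfrak b_\alpha\mathbb P_I=\mathbb P_Ix_\alpha$ for $\alpha\in I$. The inclusion $\subset$ holds because $\mathbb P_I/\mathbb P_Ix_\alpha=\mathbb P_{I-\alpha}$. Conversely, by Proposition 3.1.1(a) and §2.1, $\mathbb P_Ix_\alpha$ has zero image in the Hausdorff coinvariants of the root subgroup of $-\alpha$. It is therefore killed by every map to a representation induced from $G_{I-\alpha}$. This proves the claim.

It follows that $\mathbb P_{I'}=\mathbb P_I/\mathfrak a_{I'}\mathbb P_I$. In particular, any lift of $1\in\mathbb P_\emptyset$ defines a surjection $A_I\to\mathbb P_I$.

We also have $\mathfrak a^d\mathbb P_I=\sum_{|\mathbf n|=d}\mathbb P_Ix^{\mathbf n}$. Since $x$ is injective and tensor products are exact, $\operatorname{gr}^d\mathbb P_I$ is a sum of copies of $R$ indexed by the $\mathbf n\in\mathbb N^I$ with $|\mathbf n|=d$. The same is true of $\operatorname{gr}^dA_I$. Our surjection is therefore bijective on graded pieces, and so it is bijective.

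*Step 4: gluing.* By Lemma 2.1.2(a) and induction on $|I|$, we can choose compatible generators $v_I\in\mathbb P_I$ with $v_\emptyset=1$. The formula $v_Ih=\iota(h)v_I$ then defines a continuous algebra homomorphism
$$\iota:\mathcal H\longrightarrow\varprojlim A_I=A.$$
Modulo $\mathfrak a$, it sends $f_1g_2e_\chi$ to $f\otimes g\in R_\chi$.

The element $\iota(x_\alpha)$ vanishes in $A_I$ whenever $\alpha\notin I$, so it lies in $\mathfrak b_\alpha$. By Step 3, it generates the image of $\mathfrak b_\alpha$ in $A_{\{\alpha\}}$. It is thus a unit multiple of the generator given by Theorem 2.1.1. Consequently $\iota(x^{\mathbf n})$ generates $\mathfrak b^{\mathbf n}$, and the $\iota(x^{\mathbf n})$ with $\mathbf n\in\mathcal N_\Delta$ form a basis of $\operatorname{gr}A$.

Finally, by (R1)–(R3), the closed span of the elements $f_1g_2e_\chi x^{\mathbf n}$ with $\mathbf n\in\mathcal N_\Delta$ is a right ideal of $\mathcal H$ containing $1$. These elements therefore define a surjection $\prod_{\mathcal N_\Delta}R\to\mathcal H$. We have just shown that its composite with $\iota$ is bijective. So $\iota$ is an isomorphism. The last assertion of the theorem follows from Lemma 2.1.2(b). ∎

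**Example 3.2.1.** Let $G=\mathrm{GL}_3$ and $\Delta=\{\alpha,\beta\}$, and let $\chi$ have trivial stabiliser in $W$. For $c\in C^\times$, consider the module with basis
$$m,\quad x_\alpha m,\quad x_\beta m,\quad x_\alpha^2m=c\,x_\beta^2m,$$
where $m$ has degree $\chi$ and both copies of $\mathfrak m_S$ act by zero. These modules are pairwise non-isomorphic. They have the same socle layers and a simple socle, and none is induced from a proper Levi subgroup. So subquotients are needed in Theorem 1.1, and uniqueness given the socle layers can fail once the socle occurs twice.

### 3.3. Chains of principal series

From here on, $p$ is arbitrary.

*Proof of Theorem 1.3.* Since $\mathfrak b_\alpha=Ax_\alpha$, each right module $e_\chi(\mathfrak b_\alpha/\mathfrak r\mathfrak b_\alpha)$ has dimension at most one, and is therefore killed by $\mathfrak r$. Using $\mathfrak b_\alpha=x_\alpha A$ in the same way, we get $\mathfrak r\mathfrak b_\alpha=\mathfrak b_\alpha\mathfrak r$.

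Let $M$ be uniserial, with constituents $\pi(\chi''),\pi(\chi'),\pi(\chi)$ from cosocle to socle.

Suppose that $\mathfrak b_\alpha M=\mathfrak rM$ for some $\alpha$. Then $\mathfrak rM=x_\alpha M$ and $\mathfrak r^2M=\mathfrak b_\alpha\mathfrak rM=x_\alpha\mathfrak rM$. Hence $\chi'=s_\alpha\bullet\chi''$ and $\chi=s_\alpha\bullet\chi'=\chi''$.

Otherwise $\mathfrak aM\subset\mathfrak r^2M$, and so $\mathfrak a\mathfrak rM=\mathfrak r\mathfrak aM=0$. Then $M/\mathfrak r^2M$ and $\mathfrak rM$ are indecomposable modules over $R=\prod R_\chi$. Hence $\chi''=\chi'=\chi$. ∎

In particular, the characters of a uniserial object of any length are either constant or alternate between $\chi$ and $s_\alpha\bullet\chi$.

### 3.4. The Breuil–Herzig construction

*Proof of Theorem 1.4.* Fix $\Omega$ containing $\chi$, and put $e_X=\sum_{\chi'\in X\cap\Omega}e_{\chi'}$. The objects with socle $\pi(\chi)$ are the duals of the non-zero finite-dimensional quotients of the right module $e_\chi A$. The condition on the other constituents says that the quotient factors through
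$$Q=e_\chi A/e_\chi\mathfrak re_XA.$$
We compute $Q$.

Call $\mathbf n\in\mathcal N_\Delta$ *forbidden* if $\mathbf n\ne0$ and $(\prod s_\alpha^{n_\alpha})\bullet\chi\in X$. The exponent of each $x_\alpha^2$ is forbidden. Let $\mathfrak c$ be the sum of the ideals $\mathfrak b^{\mathbf n}$ with $\mathbf n$ forbidden. By Lemma 2.1.2(c),
$$Q':=e_\chi A/e_\chi\mathfrak c=\bigoplus_{I\in\mathcal I}\tilde R_\chi x_I.$$

Since $\chi\in X$, we have $e_\chi\mathfrak ae_\chi\subset\mathfrak c$. So $Q'$ is an $(R_\chi,A)$-bimodule, free on the left with basis $(x_I)_{I\in\mathcal I}$. Let $\mathfrak m_\chi$ be the maximal ideal of $R_\chi$. Then $Q''=Q'/\mathfrak m_\chi Q'$ is a right $A$-module with $C$-basis $(x_I)_{I\in\mathcal I}$, and $x_I$ lies in $Q''e_{s_I\bullet\chi}$.

The space $Q''e_X$ is the line spanned by the generator $e_\chi$. Hence $Q''$ is a quotient of $Q$. Conversely, the kernel of $e_\chi A\to Q''$ is $e_\chi\mathfrak c+\tilde{\mathfrak m}_\chi A$. It is contained in $e_\chi\mathfrak re_XA$, because $\mathfrak b^{\mathbf n}=x^{\mathbf n}A$. So $Q=Q''$.

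The dual of $Q$ is the required object $\Pi(\chi,X)$. Its length does not depend on $\Omega$, so enlarging $\Omega$ does not change it. ∎

**Remark 3.4.1.** Finite length need not be assumed in advance. Let $\Pi$ be an admissible unitary Banach representation with irreducible socle $\pi(\chi)$, whose other irreducible subquotients are principal series $\pi(\chi')$ with $\chi'\notin X$. Its closed subrepresentations of finite length have length at most $|\mathcal I|$. Every non-zero admissible representation has a non-zero socle, so $\Pi$ itself has finite length. It therefore embeds into $\Pi(\chi,X)$.

**Remark 3.4.2.** In the notation and under the hypotheses of [Hau19, Théorème 1.2], put $\chi_0=w_\Psi(\chi)\cdot(\varepsilon^{-1}\circ\theta)$ and
$$X=\{\chi_0\}\cup\{s_\alpha\bullet\chi_0:\alpha\in\Delta-w_\Psi(\Psi)\}.$$
By genericity, the characters $s_I\bullet\chi_0$ are distinct. So $\mathcal I$ consists of the orthogonal subsets of $\Delta\cap w_\Psi(\Psi)$. The Breuil–Herzig representation $\Pi(\chi)_{\Psi,w_\Psi}$ embeds into $\Pi(\chi_0,X)$ and has the same length, so the two are isomorphic. Since $s_\alpha w_\Psi\in W_\Psi$ for $\alpha\in\Delta-w_\Psi(\Psi)$, this recovers Hauseux's theorem.

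## References

- [BH15] C. Breuil, F. Herzig, *Ordinary representations of $G(\mathbb Q_p)$ and fundamental algebraic representations*, Duke Math. J. 164 (2015).
- [Col10] P. Colmez, *Représentations de $\mathrm{GL}_2(\mathbb Q_p)$ et $(\varphi,\Gamma)$-modules*, Astérisque 330 (2010).
- [CD14] P. Colmez, G. Dospinescu, *Complétés universels de représentations de $\mathrm{GL}_2(\mathbb Q_p)$*, Algebra Number Theory 8 (2014).
- [Em10a], [Em10b] M. Emerton, *Ordinary parts of admissible representations of $p$-adic reductive groups I, II*, Astérisque 331 (2010).
- [Gab62] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).
- [Har77] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [Hau16] J. Hauseux, *Extensions entre séries principales $p$-adiques et modulo $p$ de $G(F)$*, J. Inst. Math. Jussieu 15 (2016).
- [Hau18] J. Hauseux, *Parabolic induction and extensions*, Algebra Number Theory 12 (2018).
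- [Hau19] J. Hauseux, *Sur une conjecture de Breuil-Herzig*, J. reine angew. Math. 751 (2019); numbering as in arXiv:1405.6371.
- [HSS18] J. Hauseux, T. Schmidt, C. Sorensen, *Deformation rings and parabolic induction*, J. Théor. Nombres Bordeaux 30 (2018).
- [Hey23] C. Heyer, *The left adjoint of derived parabolic induction*, Math. Z. 305 (2023).
- [Hey24] C. Heyer, *The geometrical lemma for smooth representations in natural characteristic*, arXiv:2303.14721.
- [JZ25] G. Jakovác, G. Zábrádi, *Finiteness properties of generalized Montréal functors with applications to mod $p$ representations of $\mathrm{GL}_n(\mathbb Q_p)$*, arXiv:2501.18396.
- [Pas13] V. Paškūnas, *The image of Colmez's Montreal functor*, Publ. Math. IHÉS 118 (2013).
- [PT21] V. Paškūnas, S.-N. Tung, *Finiteness properties of the category of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$*, Forum Math. Sigma 9 (2021).
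- [Rin76] C. M. Ringel, *Representations of $K$-species and bimodules*, J. Algebra 41 (1976).
- [Zab18] G. Zábrádi, *Multivariable $(\varphi,\Gamma)$-modules and smooth $o$-torsion representations*, Selecta Math. 24 (2018).
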